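# The sharp Harnack inequality for ratios of solutions with a common nodal set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u,v$ solve second order elliptic equations with analytic coefficients in the unit ball of $\mathbb R^n$ and have the same zero set. We prove that $\sup|v/u|\le e^{CN}\inf|v/u|$ on the half ball, where $N$ is the doubling index of $u$. For harmonic functions, the logarithm of the Harnack constant is therefore at most linear in the area of the zero set. Both bounds are sharp. The main step is a quantitative form of the Brelot–Choquet theorem on nonnegative factors. We also show that on a single nodal domain in dimension $n\ge3$, the best upper bound for the ratio is $N^{\Theta(N)}$. In the plane we prove the sharp gradient estimate, which is linear in the number of nodal domains.

## 1. Introduction

Throughout, $n\ge2$ and solutions are real valued. We write $B(x,r)\subset\mathbb R^n$ and $\mathbb B(x,r)\subset\mathbb C^n$ for real and complex balls, and $B_r,\mathbb B_r$ when $x=0$. For a bounded nonzero solution $u$ in $B_1$, put
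$$Z(u)=\{u=0\},\qquad N(u)=2+\log\frac{\sup_{B_1}|u|}{\sup_{B_{1/2}}|u|}.$$

### Previous results

Harnack's inequality says that two positive harmonic functions are locally comparable. Mangoubi [Ma] conjectured the same for two harmonic functions with an arbitrary common zero set $Z$. He proved this in the plane and asked how the constant depends on $Z$. The following is known.

- Logunov and Malinnikova [LM1, LM2] proved that $v/u$ is analytic and satisfies Harnack and gradient estimates in every dimension, with constants depending on $Z$. In the plane they showed by compactness that only the number of nodal domains matters.
- Lin and Lin [LL] proved Harnack and Hölder estimates for Lipschitz coefficients, with constants depending on a bound for $N(u)$.
- Terracini, Tortone and Vita [TTV1, TTV2, TTV3] studied $w=v/u$ through the degenerate equation $\operatorname{div}(u^2A\nabla w)=0$. They obtained Schauder estimates across the regular part of $Z$, and across all of $Z$ in the plane.
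- Vita [V] recently proved the optimal Schauder estimates in all dimensions by a blow-up argument. They are uniform when $N(u)$ is bounded.

The regularity of the ratio is thus understood, but its size is not. To my knowledge, no rate in terms of $N(u)$ or of the size of $Z$ has been given for general $Z$, even for harmonic functions. The basic example is
$$u=e^{kx_1}\sin kx_2,\qquad v=e^{-kx_1}\sin kx_2,\qquad v/u=e^{-2kx_1}.\tag{1.1}$$
Here $N(u)$, the area of $Z$ and the number of nodal domains are all of order $k$. We prove that this example has the worst possible behaviour.

### New results

Call $P=\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i+c$ an *analytic operator with constant $\Lambda$* if:

- its coefficients are real on $B_1$, and $(a_{ij})$ is symmetric with $(a_{ij})\ge\Lambda^{-1}I$;
- they extend holomorphically, with modulus at most $\Lambda$, to the complex $\Lambda^{-1}$-neighbourhood of $B_1$.

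Unless stated otherwise, constants depend only on $n$ and $\Lambda$.

**Theorem A (sharp Harnack inequality).** *Let $P,\tilde P$ be analytic operators with constant $\Lambda$. Suppose that $Pu=\tilde Pv=0$ in $B_1$, that $u$ is bounded and nonzero, and that $Z(u)=Z(v)$. Then $w=v/u$ satisfies*
$$\sup_{B_{1/2}}|w|\le e^{CN(u)}\inf_{B_{1/2}}|w|.$$
*More generally, $\sup_{B_{1/2}}|\partial^\alpha w|\le\alpha!\,e^{C(1+|\alpha|)N(u)}\inf_{B_{1/2}}|w|$ for every multi-index $\alpha$.*

No growth assumption is made on $v$, and the two operators may differ.

Wang [W] proved that $N(u)\le C_n(1+\mathcal H^{n-1}(Z(u)\cap B_2))$ for every nonzero harmonic function in $B_4\subset\mathbb R^n$, $n\ge3$. The case $n=2$ follows by adding a variable. Theorem A therefore has a purely geometric form.

**Corollary.** *If $u,v$ are nonzero harmonic functions in $B_4$ with the same zero set $Z$, then*
$$\operatorname*{osc}_{B_{1/2}}\ \log|v/u|\le C_n\big(1+\mathcal H^{n-1}(Z\cap B_2)\big).$$

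Theorem A comes from a division theorem in which the numerator need not solve any equation.

**Theorem B (sharp division).** *Let $P$ be an analytic operator, let $u$ be a bounded nonzero solution of $Pu=0$ in $B_1$, and put $N=N(u)$. Let $x\in B_{3/4}$ and $0<\delta<1/4$. Suppose that $f$ is bounded and holomorphic in $\mathbb B(x,\delta)$ and vanishes at the real zeros of $u$ in that ball. Then $f/u$ is holomorphic in $\mathbb B(x,e^{-CN})$, and there*
$$|f/u|\le e^{CN}\,\frac{\sup|f|}{\sup_{B_1}|u|},\qquad C=C(n,\Lambda,\delta).$$

In particular, for analytic coefficients and $Z(u)\subset Z(v)$, the constant in each $C^m$ estimate of $v/u$ is $e^{C_mN}$. By (1.1), the exponential rates in Theorems A and B and the linear rate in the Corollary are optimal.

It is natural to try to prove such bounds one nodal domain at a time, by boundary Harnack methods or through the degenerate equation. The next theorem determines what this can give.

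**Theorem C (one nodal domain).** *Let $A$ be symmetric with $\Lambda^{-1}I\le A\le\Lambda I$ and Lipschitz constant at most $\Lambda$. Let $\operatorname{div}(A\nabla u)=0$ in $B_1$, with $\sup|u|=1$ and $N=N(u)$, and let $\Omega$ be a component of $\{u>0\}$. Suppose that $v\in C(\overline\Omega\cap B_1)$ solves the same equation in $\Omega$, vanishes on $\partial\Omega\cap B_1$, and satisfies $|v|\le1$. Then*
$$|v|\le N^{CN}u\quad\text{in }\Omega\cap B_{1/2}.$$
*For $n\ge3$ this is optimal up to the value of $C$, even when $A=I$.*

So the exponential bound requires the equation to hold across the nodal set. Theorem C also gives the explicit Harnack constant $N^{CN}$ for Lipschitz coefficients, with $N=\max(N(u),N(v))$.

In the plane we obtain the sharp form of Mangoubi's gradient estimate.

**Theorem D.** *Let $u,v$ be nonzero harmonic functions in the unit disc $\mathbb D$ with the same zero set $Z$. If $\mathbb D\setminus Z$ has $k$ components, then*
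$$\big|\nabla\log|v/u|(z)\big|\le\frac{Ck}{1-|z|},$$
*where $C$ is an absolute constant.*

This is also sharp by (1.1). Two questions remain open here. One is whether $|\nabla\log|v/u||\le CN$ on $B_{1/2}$ for $n\ge3$, where Theorem A gives only $e^{CN}$. The other is whether the Harnack constant is $e^{CN}$ for non-analytic coefficients.

### The idea

The difficulty in Theorem B is that $f$ need not vanish on all the complex zeros of $u$. We write $u=qg$, where $g$ divides $f$ and $q\ge0$ on real space, and we must bound $q$ from below. Nontrivial factors of this kind exist, as $\cosh kx_1\sin kx_2$ shows.

Brelot and Choquet [BC] observed that a homogeneous harmonic polynomial has no nonconstant nonnegative factor; see also [Mu]. Indeed, $\int ug=\int qg^2>0$ on the sphere, whereas $u$ is orthogonal to polynomials of lower degree.

We run this argument at every scale. We show that, at most scales, the effective degree of $q$ is bounded by the *change* in the effective degree of $qg^2$ across neighbouring scales. These changes sum to $O(N)$. Norm estimates on the sphere would lose a logarithm, so we work on each complex line through the origin before integrating.

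## 2. Standard tools

**(T1) Holomorphic extension** ([H, §7.5], [DF]). If $P$ is analytic and $Pu=0$ in $B(x,r)\subset B_1$, then $u$ extends holomorphically to $\mathbb B(x,c_0r)$, with modulus at most $C\sup_{B(x,r)}|u|$.

**(T2) Two constants.** Let $D\subset\mathbb C^m$ be a domain, $K\subset D$ a compact set, and $B\subset D\cap\mathbb R^m$ a real ball. There are $C$ and $\alpha\in(0,1)$ such that every holomorphic $F$ on $D$ satisfies
$$\sup_K|F|\le C\Big(\int_B|F|\Big)^\alpha\big(\sup_D|F|\big)^{1-\alpha}.$$
This is the usual two-constants theorem. Cauchy's bound for $\nabla F$ allows the integral to replace the supremum over a smaller ball.

**(T3) Doubling.** Let $u$ be as in Theorem B or C. For $x\in B_{7/8}$ and $0<r\le1/32$,
$$\sup_{B(x,2r)}|u|\le e^{CN}\sup_{B(x,r)}|u|,\qquad \sup_{B(x,r)}|u|\ge r^{CN}\sup_{B_1}|u|.$$
For Lipschitz coefficients this follows from [GL]. For analytic operators it follows from (T1), (T2) and Hadamard's three circles theorem.

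**(T4) Singular set.** For a nonzero solution of an analytic operator, the analytic set $\{u=0,\nabla u=0\}$ contains no hypersurface, by uniqueness in the Cauchy problem. It therefore has dimension at most $n-2$, and its complement in a ball is connected and dense.

**Lemma 1.** *Let $f_1,f_2$ be holomorphic near $\{|\zeta|\le12\}$, with $f_1(1)\ne0$ and $|f_1|\le e^K|f_1(1)|$ on this disc. Then for $0<\eta\le1$,*
$$|f_1(1)f_2(0)|\le(2/\eta)^{CK}\max_{|\zeta|\le\eta}|f_1f_2|,$$
*where $C$ is absolute.*

*Proof.* By Cartan's minimum modulus estimate [Le, §11.3], we have $|f_1|\ge(\eta/2)^{CK}|f_1(1)|$ on $\{|\zeta-1|\le2\}$, outside discs whose diameters sum to less than $\eta$. Some circle $|\zeta|=s<\eta$ avoids these discs. Apply the maximum principle to $f_2$ inside this circle. ∎

## 3. Nonnegative factors

This section contains the main estimate.

**Proposition 2.** *Let the coefficients of $P$ be holomorphic and bounded by $\Lambda$ near $\overline{\mathbb B}_1$, with $a_{ij}(0)=\delta_{ij}$. Let $q,g$ be holomorphic near $\overline{\mathbb B}_1$ and real on $B_1$. Suppose that $P(qg)=0$, that $q\ge0$ on $B_1$, and that for some $N\ge1$*
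$$|q|,|g|\le e^N\ \text{ on }\mathbb B_1,\qquad\sup_{B_{1/e}}|qg|\ge e^{-N}.$$
*Then $q(0)\ge e^{-CN}$.*

Put $u=qg$ and $\rho=ug=qg^2$, so that $\rho\ge0$ on $B_1$. Let $S$ be the real unit sphere with its normalized measure. For $F\in\{q,g,u,\rho\}$, $t\le0$ and $\theta\in S$, define
$$M_F(t,\theta)=\log\max_{\lambda\in\mathbb C,\ |\lambda|=e^t}|F(\lambda\theta)|,\qquad M_F(t)=\max_{\theta\in S}M_F(t,\theta),$$
$$\mathcal M(t)=\log\int_Se^{M_\rho(t,\theta)}\,d\theta.$$
We ignore the null set of $\theta$ for which $\rho(\lambda\theta)\equiv0$. All these functions are convex and nondecreasing in $t$. Primes denote right derivatives in $t$.

The hypotheses give $-3N\le M_F(-1)\le M_F(0)\le3N$. After replacing $N$ by $6N$, we have
$$M_F'\le N\ \text{ on }(-\infty,-1],\qquad M_q(-1)\ge-N.\tag{3.1}$$
For $\frac12\le d\le N$ write $E=E(d)=d\log(eN/d)$. This is increasing in $d$, so
$$d\le E\le N,\qquad\log N\le2E.\tag{3.2}$$

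### 3.1. Two preliminary estimates

**Lemma 3.** *We have $\mathcal M'\le CN$ on $(-\infty,-2]$. If $t\le-6$, $\frac12\le d\le N$ and $M_q'(t+4)\le2d$, then*
$$M_q(t)+2M_g(t)\le\mathcal M(t)+CE.\tag{3.3}$$

*Proof.* Take a real 2-plane through the origin with orthonormal coordinates. On its complexification use the norm $\|z\|=\max_\pm|z_1\pm iz_2|$. The distinguished boundary of the bidisc $\{\|z\|\le e^t\}$ consists of the points $\lambda\theta$, where $|\lambda|=e^t$ and $\theta$ is a real unit vector in the plane. Hence
$$|F(z)|\le e^{M_F(t)}\quad\text{whenever }\|z\|\le e^t.\tag{3.4}$$

Let $t\le-2$ and $|\lambda|=e^t$. By (3.1) and (3.4), the function $a\mapsto\rho(\lambda\cos a,\lambda\sin a)$ is bounded by $e^{M_\rho(t)+1}$ for $|\operatorname{Im}a|\le1/N$. Thus $\theta\mapsto\rho(\lambda\theta)$ has Lipschitz constant $CNe^{M_\rho(t)}$ on $S$. For a suitable $\lambda$, its modulus exceeds $\frac12e^{M_\rho(t)}$ on a cap of radius $c/N$. Therefore
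$$\mathcal M(t)\le M_\rho(t)\le\mathcal M(t)+C\log N.\tag{3.5}$$
In particular $\mathcal M'(t)\le\mathcal M(t+1)-\mathcal M(t)\le CN$.

Now let $z_g,z_q$ be points realizing $M_g(t)$ and $M_q(t)$. They lie in the complexification of one real 2-plane. The line $z(\zeta)=z_g+\zeta(z_q-z_g)$ satisfies $\|z(\zeta)\|\le e^t(1+2|\zeta|)$. Since $25<e^4$, Lemma 1 applies to $f_1=q\circ z$ and $f_2=g^2\circ z$, with $K=8d$ and $\eta=d/N$. It gives
$$M_q(t)+2M_g(t)\le M_\rho(t+2d/N)+CE\le M_\rho(t)+CE.$$
Combine this with (3.5) and (3.2). ∎

A homogeneous polynomial $p$ of degree $k$ has a unique expansion $p=\sum_i|x|^{2i}h_{k-2i}$, where $h_m$ is harmonic and homogeneous of degree $m$. Let $\Pi_jp$ be the sum of the terms with $i\ge j$. Thus $\Pi_j$ is an orthogonal projection in $L^2(S)$, and it is the identity for $j\le0$. For $j\ge0$, we have $\Pi_jp=0$ exactly when $\Delta^jp=0$.

Write $u=\sum u_k$ and $g=\sum g_l$ in homogeneous parts. The next lemma says that the $u_k$ are nearly harmonic at small scales. It is trivial when $P=\Delta$.

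**Lemma 4.** *For integers $1\le J\le K$ and $0\le k\le K$, and for $0<r\le1$,*
$$r^k\|\Pi_Ju_k\|_{L^2(S)}\le(CKr/J)^{J/4}e^{M_u(\log r)}.$$

*Proof.* The part of degree $k-2$ of the equation $Pu=0$ reads
$$\Delta u_k=-\sum_{i=1}^kP_iu_{k-i}.$$
Here $P_i$ is formed from the homogeneous parts of the second, first and zeroth order coefficients of degrees $i$, $i-1$ and $i-2$ respectively. These parts are bounded by $\Lambda$ on $S$. We use three facts.

- A homogeneous $p$ of degree at most $k$ satisfies $\|\nabla p\|_{L^2(S)}\le\sqrt n\,k\|p\|_{L^2(S)}$. Hence $\|P_ip\|_{L^2(S)}\le Ck^2\|p\|_{L^2(S)}$ for $k\ge1$.
- Derivatives preserve $\ker\Delta^m$, and multiplication by a coordinate maps it into $\ker\Delta^{m+1}$. Hence $\Pi_{j-1}P_i=\Pi_{j-1}P_i\Pi_{j-1-i}$.
- We have $\Delta(|x|^{2i}h_{k-2i})=2i(2k-2i+n-2)|x|^{2i-2}h_{k-2i}$, and the coefficient is at least $2ik$.

It follows that $A_{k,j}=r^k\|\Pi_ju_k\|_{L^2(S)}$ satisfies, for some $C_0\ge1$,
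$$A_{k,j}\le\frac{C_0k}j\sum_{i=1}^kr^iA_{k-i,\,j-1-i}\qquad(j\ge1).$$
Cauchy's inequality also gives $A_{k,j}\le M:=e^{M_u(\log r)}$.

Put $\varepsilon=(4C_0Kr/J)^{1/2}$. We may assume $\varepsilon\le1$, and then $r/\varepsilon\le1/2$. We claim that $A_{k,j}\le M\varepsilon^{j-J/2}$ for all $k\le K$ and all integers $j$. This is clear for $j\le J/2$. For $j>J/2$, induction on $k$ gives
$$A_{k,j}\le\frac{2C_0K}J\cdot\frac{2r}{\varepsilon^2}\,M\varepsilon^{j-J/2}=M\varepsilon^{j-J/2}.$$
Take $j=J$. ∎

### 3.2. The degree of $q$ is bounded by the change in the degree of $\rho$

We will choose large constants $L$, $L_1$, $L_2$, in this order, depending only on $n$ and $\Lambda$. In this subsection the constants $C$ do not depend on them. Put
$$H=L+40,\qquad\ell=\ell(d)=L_2\log(eN/d),$$
and require $L_2\ge24H$. Note that $d\ell=L_2E$.

For $\frac12\le d\le N$, call $t$ *$d$-regular* if $t+\ell\le-1$ and $d\le M_q'<2d$ on $[t-\ell,t+\ell]$. Define
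$$V(t)=\mathcal M'(t+H)-\mathcal M'(t-H)\ge0.$$

**Lemma 5.** *If $t$ is $d$-regular, then $d\le HV(t)$.*

*Proof.* Put
$$\kappa=\mathcal M'(t),\qquad W_0=e^{\mathcal M(t)+HV(t)},\qquad W(\theta)=\max_{|s|\le H}e^{M_\rho(t+s,\theta)-\kappa s}.$$
By convexity the last maximum is attained at $s=\pm H$, and
$$e^{\mathcal M(t+s)}\le e^{\kappa s}W_0\quad(|s|\le H),\qquad\int_SW\le2W_0.\tag{3.6}$$

**Step 1: an estimate on each complex line.** Let $|s|\le2$ and $t_\pm=t+s\pm L$. We claim that
$$e^{M_u(t_-,\theta)+M_g(t_+,\theta)}\le e^{\kappa s-Ld/2+Cd}\,(W(\theta)+W_0).\tag{3.7}$$
Since $u=qg$, the exponent on the left is at most
$$X=M_q(t_-,\theta)+M_g(t_-,\theta)+M_g(t_+,\theta).$$

*Case 1: $M_q(t+H,\theta)\ge M_q(t)-d\ell/4$.* We have $M_q(t+\ell,\theta)\le M_q(t)+2d\ell$ and $\ell\ge24H$, so convexity gives $M_q'(t+H,\theta)\le3d$. Hence
$$M_q(t-H,\theta)\ge M_q(t)-d\ell/4-6dH\ge M_q(t)-d\ell/2.$$
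Since $M_q(t-\ell,\theta)\le M_q(t)-d\ell$, convexity also gives $M_q'(t-H,\theta)\ge d/2$. Thus
$$d/2\le M_q'(\cdot,\theta)\le3d\quad\text{on }[t-H,t+H].\tag{3.8}$$

On the circle $|\lambda|=e^{t_\pm}$, let $\lambda_0$ maximize $|g(\lambda\theta)|$, and let $\lambda_0e^{i\varphi}$, with $|\varphi|\le\pi$, maximize $|q(\lambda\theta)|$. Apply Lemma 1 with $\eta=1$ to
$$f_1(\zeta)=q(\lambda_0e^{i\varphi\zeta}\theta),\qquad f_2(\zeta)=g(\lambda_0e^{i\varphi\zeta}\theta)^2e^{-i\kappa\varphi\zeta}.$$
Since $L+2+12\pi<H$, (3.8) allows $K=36\pi d$. Also $|f_1f_2|\le e^{\kappa(s\pm L)}W(\theta)$ for $|\zeta|\le1$. Therefore
$$M_q(t_\pm,\theta)+2M_g(t_\pm,\theta)\le\log W(\theta)+\kappa(s\pm L)+Cd.$$
Now write
$$X=\frac12\sum_\pm\big[M_q(t_\pm,\theta)+2M_g(t_\pm,\theta)\big]-\frac12\big[M_q(t_+,\theta)-M_q(t_-,\theta)\big].$$
The last bracket is at least $Ld$ by (3.8). This proves (3.7) in Case 1.

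*Case 2: $M_q(t+H,\theta)<M_q(t)-d\ell/4$.* By convexity,
$$M_q(t)\le M_q(t+s)+4d\le\tfrac12\big[M_q(t_-)+M_q(t_+)\big]+4d.$$
Using $M_q(t_-,\theta)\le M_q(t+H,\theta)$, then (3.3) and (3.6), we get
$$X\le\frac12\sum_\pm\big[M_q(t_\pm)+2M_g(t_\pm)\big]+4d-\frac{d\ell}4\le\log W_0+\kappa s+(C-L_2/4)E.$$
Since $E\ge d$, this gives (3.7) when $L_2$ is large.

In Steps 2 and 3, fix $|s|\le1$ and put $\tau=t+s$, $r=e^\tau$. We estimate the terms of
$$\int_S\rho(r\theta)\,d\theta=\sum_{k,l\ge0}r^{k+l}\int_Su_kg_l.\tag{3.9}$$

**Step 2: the terms with $k-l\le d/4$.** Let $\sigma=\pm1$. Apply Cauchy's inequality to $u(\lambda\theta)$ at radius $e^{\tau+\sigma-L}$ and to $g(\lambda\theta)$ at radius $e^{\tau+\sigma+L}$. Then use (3.7) with $s+\sigma$ in place of $s$. Choosing $\sigma$ to be the sign of $k+l-\kappa$, we obtain
$$r^{k+l}|u_k(\theta)g_l(\theta)|\le e^{L(k-l)-|k+l-\kappa|}\,e^{\kappa s-Ld/2+Cd}\,(W(\theta)+W_0).$$
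Sum the geometric series in $k-l$ and $k+l$, and integrate over $S$. These terms contribute at most $Ce^{\kappa s-Ld/4+Cd}W_0$ to (3.9).

**Step 3: the terms with $k-l>d/4$.** On $S$, the polynomial $g_l$ is a sum of spherical harmonics of degree at most $l$. So with $J=\lceil d/8\rceil$,
$$\int_Su_kg_l=\int_S(\Pi_Ju_k)\,g_l.$$
Cauchy's inequality at radius $e^{\tau+1/N}$, together with (3.1), gives
$$\sum_lr^l\|g_l\|_{L^2(S)}\le CNe^{M_g(\tau)}.$$
Let $K=\lceil2L_1N\rceil$. Cauchy's inequality at radius $e^{\tau+1}$ gives
$$\sum_{k>K}r^k\|u_k\|_{L^2(S)}\le Ce^{M_u(\tau)+N-K}\le Ce^{M_u(\tau)-L_1E}.$$
Regularity of $t$ gives $r\le e^{-\ell}=(d/(eN))^{L_2}$. If $L_2$ is large in terms of $L_1$, the base $CKr/J$ in Lemma 4 is at most $(d/(eN))^{32L_1}$. Since $J/4\ge d/32$, that lemma yields
$$r^k\|\Pi_Ju_k\|_{L^2(S)}\le e^{M_u(\tau)-L_1E}\qquad(k\le K).$$
The terms under consideration therefore contribute at most
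$$CL_1N^2e^{-L_1E}e^{M_u(\tau)+M_g(\tau)}\le CL_1e^{(C-L_1)E}e^{\kappa s}W_0.$$
Here we used $M_u\le M_q+M_g$ together with (3.2), (3.3) and (3.6). If $L_1$ is large in terms of $L$, this is at most $e^{\kappa s-Ld}W_0$.

Steps 2 and 3 together give
$$e^{-\kappa s}\int_S\rho(e^{t+s}\theta)\,d\theta\le Ce^{-Ld/4+Cd}W_0\qquad(|s|\le1).\tag{3.10}$$

**Step 4: positivity.** The function $F_\theta(\zeta)=e^{-\kappa\zeta}\rho(e^{t+\zeta}\theta)$ is bounded by $W(\theta)$ for $|\zeta|<5$. Its maximum modulus on $[-i\pi,i\pi]$ is $e^{M_\rho(t,\theta)}$. It is nonnegative on $[-1,1]$, because $q\ge0$. So (T2) gives, with absolute $C$ and $\alpha$,
$$e^{M_\rho(t,\theta)}\le C\Big(\int_{-1}^1F_\theta(s)\,ds\Big)^\alpha W(\theta)^{1-\alpha}.$$
Integrate over $S$ and use Hölder's inequality, (3.10) and (3.6):
$$e^{\mathcal M(t)}\le Ce^{-\alpha(L/4-C)d}\,W_0.$$
This says that $HV(t)\ge\alpha(L/4-C)d-C$. Since $d\ge\frac12$, the right side is at least $d$ when $L$ is large. ∎

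### 3.3. Proof of Proposition 2

The constants $L,L_1,L_2$ are now fixed. For $d\in\{\frac12,1,2,4,\dots\}$ with $d\le N$, consider the interval
$$I_d=\{t\le-1:\ d\le M_q'(t)<2d\}.$$
Its points are $d$-regular, apart from a set of length at most $2\ell(d)$. At a $d$-regular point, $t\le-H-2$ and $M_q'(t)\le2HV(t)$ by Lemma 5. Hence
$$\int_{\{t\le-1:\ M_q'\ge1/2\}}M_q'\le4\sum_dd\,\ell(d)+2H\int_{-\infty}^{-H-2}V.$$
The sum is at most $C\sum_dd\log(eN/d)\le CN$. The last integral telescopes and is at most $\int_{-2H-2}^{-2}\mathcal M'\le CN$.

Consequently there is $t_0\le-1$ such that $M_q'<\frac12$ on $(-\infty,t_0)$ and $M_q(t_0)\ge M_q(-1)-CN\ge-CN$. The Schwarz lemma on each complex line gives
$$e^{M_q(t_0)-2}\le e^{M_q(t_0-4)}\le q(0)+2e^{M_q(t_0)-4}.$$
Thus $q(0)\ge(e^{-2}-2e^{-4})e^{M_q(t_0)}\ge e^{-CN}$. ∎

## 4. Proof of Theorem B

Splitting $f$ into two parts, we may assume that it is real on real points and nonzero. Normalize $\sup|f|=\sup_{B_1}|u|=1$.

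Make a real affine change of variables that sends $x$ to $0$ and $(a_{ij}(x))$ to the identity, and dilate by a large constant. By (T1) and (T3), we may then assume that $u$, $f$ and the coefficients are holomorphic and bounded by $C$ on $\mathbb B_1$, and that
$$\sup_{B_r}|u|\ge e^{-C_rN}\qquad(0<r<1).\tag{4.1}$$

**Factorization.** Every divisor on a ball is the divisor of a function. Choose a holomorphic $g$ on $\mathbb B_1$ whose divisor is the minimum of the divisors of $u$ and $f$. Then $q=u/g$ and $f/g$ are holomorphic.

Write $g^*(z)=\overline{g(\bar z)}$. The divisor is invariant under conjugation, so $g^*=e^hg$ with $h$ holomorphic. On real points $\operatorname{Re}h=0$, so $h^*=-h$. Replacing $g$ by $ge^{h/2}$, we may assume that $g$ and $q$ are real on $B_1$.

Consider a real point where $u=0$ and $\nabla u\ne0$. Near it, $u$ is a real analytic coordinate and $f$ vanishes on $\{u=0\}$, so $f/u$ is holomorphic. Thus $g$ and $u$ have the same divisor near that point, and $q\ne0$ there. By (T4), $q$ does not change sign on $B_1$. We may assume $q\ge0$.

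**Normalization.** We now adjust the factors by a unit so that both are bounded by $e^{CN}$. This is the standard estimate for the Poincaré–Lelong equation, and we include the argument.

By (4.1) and the sub-mean value inequality, $\|\log|u|\|_{L^1(\mathbb B_{1/2})}\le CN$. So the Riesz measure of $\log|u|$ has mass at most $CN$ on $\mathbb B_{1/3}$, and the same holds for $\log|q|$. On $\mathbb B_{1/3}$ write
$$\log|q|=p+\Psi,$$
where $p$ is the Newtonian potential in $\mathbb R^{2n}$ of the restricted Riesz measure. Then $\|p\|_{L^1(\mathbb B_{1/3})}\le CN$, and $\Psi$ is harmonic with $\Psi(\bar z)=\Psi(z)$.

Since $\log|q|$ is plurisubharmonic, each measure $\partial_j\bar\partial_k\log|q|$ has total variation at most $CN$ on $\mathbb B_{1/3}$. Testing against radial bump functions shows that the harmonic functions $\partial_j\bar\partial_k\Psi$ are bounded by $CN$ on $\mathbb B_{1/4}$.

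Expand $\Psi=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$ on a ball of radius depending only on $n$. The coefficients are real, and the preceding bound gives $|c_{\alpha\beta}|\le NC^{|\alpha|+|\beta|}$ when $\alpha$ and $\beta$ are both nonzero. Put
$$h_1=c_{00}+2\sum_{\alpha\ne0}c_{\alpha0}z^\alpha.$$
Then $h_1$ is real on real points, and $|\Psi-\operatorname{Re}h_1|\le CN$ on $\mathbb B_{c_1}$ for some $c_1=c_1(n)>0$.

Replace $(q,g)$ by $(qe^{-h_1},ge^{h_1})$. Now $\log|q|$ and $\log|g|$ have norm at most $CN$ in $L^1(\mathbb B_{c_1})$. The sub-mean value inequality gives
$$|q|,\ |g|,\ |f/g|\le e^{CN}\quad\text{on }\mathbb B_{c_1/2}.$$

**Conclusion.** Rescale $\mathbb B_{c_1/3}$ to the unit ball. By (4.1), Proposition 2 applies with $CN$ in place of $N$, and gives $q(0)\ge e^{-CN}$. By Cauchy's estimate, $|q|\ge q(0)/2$ on a complex ball of radius $e^{-C'N}$. On that ball, $f/u=(f/g)/q$ is holomorphic and bounded by $e^{C'N}$. ∎

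## 5. Proof of Theorem A

To exchange the roles of $u$ and $v$, we need to bound the growth of $v$ linearly in $N=N(u)$. For harmonic functions this can be deduced from nodal volume bounds [DF, W]. We give a direct proof for analytic operators.

Away from the singular sets of $u$ and $v$, the ratio $v/u$ extends continuously and has no zeros. These sets have dimension at most $n-2$ by (T4), so we may assume $uv\ge0$ in $B_1$.

**Lemma 6.** $\sup_{B_{3/4}}|v|\le e^{CN}\sup_{B_{1/4}}|v|$.

*Proof.* Let $\phi(x)=(\frac78-|x|)^{-1}$ and $K=C_*N$, with $C_*$ large. The other constants in this proof do not depend on $C_*$. The function $|v|e^{-K\phi}$ attains its maximum over $B_{7/8}$ at some point $x_0$. If $|x_0|\le\frac14$, the lemma follows with constant $e^{8K}$. We assume $|x_0|>\frac14$ and derive a contradiction.

Put $\delta=\frac78-|x_0|$ and $\omega=x_0/|x_0|$. Use coordinates $x=x_0+\beta\delta y$, where $\beta$ is a small constant, and put $\tau=\beta K/\delta\ge\beta C_*N$. After multiplying $v$ by a positive constant, Taylor's formula for $\phi$ gives
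$$|v(0)|=1,\qquad|v(y)|\le e^{\tau(\omega\cdot y+|y|^2)}\quad\text{on }B_1.\tag{5.1}$$
After multiplying $u$ by a positive constant, (T1) and (T3) give
$$|u|\le1\ \text{ on }\mathbb B_1,\qquad\sup_{B_r}|u|\ge e^{-C_rN}\quad(0<r<1).\tag{5.2}$$

We first show that $uv$ is exponentially small near $0$. Let $Q$ be the formal adjoint of the rescaled operator $\tilde P$, and let $\Phi(y)=\omega\cdot y+2\sum y_i^2$. For a small constant $\sigma>0$, the function $p=\sum\tilde a_{ij}\partial_i\Phi\,\partial_j\Phi$ satisfies $|p|\ge c$ on $\mathbb B_\sigma$. For holomorphic $b$ we can therefore write
$$Q(e^{-\tau\Phi}b)=\tau^2p\,e^{-\tau\Phi}(b-Rb),\qquad R=\tau^{-1}D_1+\tau^{-2}D_2,$$
where $D_j$ has order $j$ and bounded holomorphic coefficients on $\mathbb B_\sigma$. By Cauchy's estimates there is $C_1$ such that
$$\sup_{\mathbb B_{s-C_1/\tau}}|Rb|\le e^{-1}\sup_{\mathbb B_s}|b|\qquad(C_1/\tau<s\le\sigma).$$
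Take $m=\lfloor\sigma\tau/(4C_1)\rfloor$ and $b=\sum_{i=0}^{m-1}R^i\big(u/(\tau^2p)\big)$. On $\mathbb B_{3\sigma/4}$ we have
$$|b|\le C\tau^{-2},\qquad Q(e^{-\tau\Phi}b)=e^{-\tau\Phi}\big(u+O(e^{-c\tau})\big).$$

Choose $\chi\in C_c^\infty(B_{\sigma/2})$ with $\chi\ge0$ and $\chi=1$ on $B_{\sigma/4}$. Then $\int v\,Q(\chi e^{-\tau\Phi}b)=0$. By (5.1), $|v|e^{-\tau\Phi}\le e^{-\tau|y|^2}$, so the terms containing derivatives of $\chi$ are exponentially small. Hence
$$\int\chi\,uv\,e^{-\tau\Phi}\le Ce^{-c\tau}.$$

Let $0<\eta<\min(\sigma/4,1/12)$. Since $uv\ge0$, we get $\int_{B_\eta}|uv|\le Ce^{-c\tau+3\eta\tau}$. By (5.1), (5.2) and (T1), we also have $|uv|\le Ce^{2\eta\tau}$ on $\mathbb B_{c_0\eta}$. Applying (T2) at scale $\eta$ gives
$$\sup_{\mathbb B_{c_0\eta/2}}|uv|\le C_\eta e^{-\alpha c\tau+3\eta\tau},$$
with $\alpha$ independent of $\eta$. Fix $\eta$ so that $3\eta\le\alpha c/2$.

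By (5.2) there is $y_1\in B_{c_0\eta/2}$ with $|u(y_1)|\ge e^{-CN}$. Lemma 1, applied to $u(\zeta y_1)$ and $v(\zeta y_1)$, gives
$$e^{-CN}\le|u(y_1)v(0)|\le e^{CN}e^{-\alpha c\tau/2}.$$
Thus $\tau\le CN$. This is impossible when $C_*$ is large. ∎

*Proof of Theorem A.* Normalize $\sup_{B_1}|u|=\sup_{B_{3/4}}|v|=1$. By (T1) and Theorem B with $f=v$, the ratio $w$ is holomorphic and bounded by $e^{CN}$ on $\mathbb B(x,e^{-CN})$ for every $x\in B_{1/2}$.

By Lemma 6, the function $y\mapsto v(3y/4)$ has doubling index at most $CN$. Apply Theorem B to it, with $f(y)=u(3y/4)$. This gives $|1/w|\le e^{CN}$ on $B_{1/2}$. The two bounds and Cauchy's estimates prove the theorem. ∎

## 6. Proof of Theorem C

**The upper bound.** We use the box argument of Bass and Burdzy [BB], see also [DS], and track the dependence on $N$.

We first claim that if $x\in B_{3/4}$ and $r\le1/32$, then
$$B(x,r)\text{ contains a ball of radius }cr/N\text{ on which }|u|\ge r^{C_1N}.\tag{6.1}$$
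Divide $[r/2,r]$ into $\lceil N\rceil$ equal intervals. By (T3), one of them, $[r',r'']$, satisfies $\sup_{B(x,r'')}|u|\le C\sup_{B(x,r')}|u|$. Let $y$ maximize $|u|$ on $\overline B(x,r')$. The interior gradient estimate gives $|u|\ge|u(y)|/2$ on $B(y,cr/N)$. The lower bound in (T3) now gives (6.1).

For $j\ge4$ put $R_j=\frac12+\frac1j$ and $r_j=e^{-j/(C_1N)}$. Define
$$m_j=\sup\{v^+(x)/u(x):\ x\in\Omega\cap B_{R_j},\ u(x)\ge e^{-j}\}\le e^j,$$
with $\sup\emptyset=0$. Let $s_j=(v-m_ju)^+$ in $\Omega\cap B_{R_j}$, extended by zero to $B_{R_j}$. It is a subsolution with $0\le s_j\le1$, and it vanishes wherever $|u|\ge e^{-j}$.

Suppose $r_j\le1/32$ and $B(x,4r_j)\subset B_{R_j}$. By (6.1) and the weak Harnack inequality [GT, Theorem 8.18],
$$s_j(x)\le(1-cN^{-n})\sup_{B(x,4r_j)}s_j.$$
Since $R_j-R_{j+1}\ge1/(2j^2)$, iteration gives
$$s_j\le\exp\Big(-cN^{-n}\Big\lfloor\frac1{8j^2r_j}\Big\rfloor\Big)\quad\text{on }B_{R_{j+1}}.$$
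For $j\ge j_0=\lceil C_2N\log N\rceil$ with $C_2$ large, the right side is at most $e^{-2j}$. Hence $m_{j+1}\le m_j+e^{1-j}$, and so $\sup_{j\ge j_0}m_j\le e^{j_0}+C\le N^{CN}$. The same argument applies to $-v$.

**Sharpness.** Let $n\ge3$, let $k\ge2$ be an integer, and put
$$u=k^{-k}+\operatorname{Re}(x_1+ix_2)^k.$$
Then $N(u)\le2+k\log2$ and $1\le\sup_{B_1}|u|\le2$. The zero set is smooth. The component $\Omega$ of $\{u>0\}\cap B_1$ containing $0$ contains the part of the tube $T=\{x_1^2+x_2^2<k^{-2}\}$ that lies in $B_1$.

Let $\mu<3$ be the first positive zero of the Bessel function $J_0$. Define
$$\psi=J_0\Big(\mu k\sqrt{x_1^2+x_2^2}\Big)e^{\mu k(x_3-1)}\ \text{ in }T,\qquad\psi=0\ \text{ outside }T.$$
This function is continuous and subharmonic, it vanishes on $Z(u)$, and $0\le\psi\le1$ on $B_1$. Let $v$ be the Perron solution in $\Omega$ with boundary data $\psi$. Then $\psi\le v\le1$, and $v$ vanishes continuously on $\partial\Omega\cap B_1$. However,
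$$v(0)/u(0)\ge e^{-3k}k^k.\qquad∎$$

## 7. Proof of Theorem D

We factor the pair $(u,v)$ through a symmetric Riemann surface, an idea from Stephenson's work on functions sharing level curves [St]. We then use reflections on its universal cover.

By conformal invariance it suffices to treat $z=0$. If $Z=\emptyset$, the estimate is classical. Otherwise write $u=\operatorname{Im}f$ and $v=\operatorname{Im}g$, with $f,g$ holomorphic and nonconstant.

**A symmetric surface.** The irreducible germs of analytic curves in $\mathbb C^2$ form a disconnected Riemann surface $\mathcal S$, the space of analytic configurations [We]. The coordinates of the base point are holomorphic functions $F,G$ on $\mathcal S$. Complex conjugation induces an antiholomorphic involution $\iota$ with $F\circ\iota=\bar F$ and $G\circ\iota=\bar G$.

Sending $z$ to the image germ of $(f,g)$ at $z$ defines a holomorphic map $h:\mathbb D\to\mathcal S$ with $f=F\circ h$ and $g=G\circ h$. If $z\in Z$, the germ $h(z)$ contains infinitely many real points accumulating at its base point. It therefore equals its conjugate.

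It follows that $X=h(\mathbb D)\cup\iota h(\mathbb D)$ is a connected Riemann surface. On $X$, the zero sets of $\operatorname{Im}F$ and $\operatorname{Im}G$ both equal the fixed set of $\iota$.

The surface $X$ is noncompact because $F$ is nonconstant. So its universal cover $\tilde X$ is the Euclidean or the hyperbolic plane. Let $U,V$ be the lifts of $\operatorname{Im}F,\operatorname{Im}G$, let $\Gamma$ be their common zero set, and let $\varphi:\mathbb D\to\tilde X$ lift $h$. Then
$$u=U\circ\varphi,\qquad v=V\circ\varphi,\qquad Z=\varphi^{-1}(\Gamma).$$

At each point of $\Gamma$, the map $\iota$ lifts to an antiholomorphic involution fixing that point. This lift preserves $\Gamma$ and is the reflection in a geodesic. The geodesic lies in $\Gamma$ and coincides with $\Gamma$ near the point. Hence $\Gamma$ is a locally finite union of disjoint complete geodesics, and it is invariant under reflection in each of them.

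**Two estimates.** Put $p=\varphi(0)$. Suppose that the open ball of radius $\varepsilon$ about $p$ meets at most one geodesic of $\Gamma$, with $\varepsilon\le1$ in the hyperbolic case. The Poisson formula for positive harmonic functions in a disc, or in a half disc with zero values on the diameter, gives
$$\big|\nabla\log|V/U|(p)\big|\le C/\varepsilon.\tag{7.1}$$

Next suppose that $\Theta$ is harmonic on $\tilde X$ and $\{\Theta\in\mathbb Z\}\subset\Gamma$. Then $\Theta\circ\varphi$ maps each component of $\mathbb D\setminus Z$ into a single interval $(j,j+1)$. Its range is therefore an interval of length at most $k$, and $|\nabla(\Theta\circ\varphi)(0)|\le Ck$. Since $\varphi$ is holomorphic, the theorem follows whenever we can find such a $\Theta$ with
$$\big|\nabla\log|V/U|(p)\big|\le C|\nabla\Theta(p)|.\tag{7.2}$$

**The Euclidean case.** Here $\Gamma$ is either one line or an infinite family of equally spaced parallel lines. In the first case, let $\varepsilon\to\infty$ in (7.1). In the second, normalize $\Gamma=\{\operatorname{Im}\zeta\in\mathbb Z\}$. Then (7.1) gives (7.2) with $\Theta=\operatorname{Im}\zeta$.

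**The hyperbolic case.** If the unit ball about $p$ meets at most one geodesic of $\Gamma$, use (7.1) and the Schwarz–Pick lemma.

Otherwise let $\varepsilon<1$ be the distance from $p$ to the second nearest geodesic. In the upper half plane model, the two nearest geodesics can be written as $\{\Theta=0\}$ and $\{\Theta=1\}$. Here $\Theta=a\operatorname{Re}\zeta$ if they are asymptotic, and $\Theta=a\log|\zeta|$ if they are not, with $a>0$. Repeated reflection shows that $\{\Theta\in\mathbb Z\}\subset\Gamma$.

The hyperbolic length of $\nabla\Theta$ is $a\operatorname{Im}\zeta$ or $a\sin\arg\zeta$. In both cases its logarithm is 1-Lipschitz in the hyperbolic metric. Since $\Theta$ takes the values $0$ and $1$ within distance $\varepsilon$ of $p$, we get $|\nabla\Theta(p)|\ge1/(2e\varepsilon)$. Together with (7.1), this proves (7.2). ∎
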